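# Crystalline and quasicrystalline supersolid ground states of spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**A supersolid is a superfluid whose density is spontaneously ordered. Spin-orbit coupled Bose-Einstein condensates have such a phase, which was detected by Bragg reflection [1], but its stripes are ordered along one direction only. Predictions of order in more directions have relied on trial states and numerical minimization. Here we prove, within Gross-Pitaevskii theory in infinite volume, that Raman coupling and contact repulsion produce supersolids ordered in every direction. With three or four symmetrically coupled pseudospins, the dilute ground state is exactly a triangular or body-centred cubic crystal. We find the exact Raman coupling at which these phases end, where their contrasts approach 88% and 80%. At weak Raman coupling and any density, every Bravais lattice can be obtained, as can five-fold and icosahedral quasicrystals. In each case the state is a global minimum of the energy, is unique up to its phases, and has positive superfluid and elastic stiffness.**

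A stripe phase breaks the gauge symmetry and one continuous translation. To break $d$ translations, consider $M\ge d+1$ pseudospin states in $d=2$ or $3$ dimensions, with Raman transitions that transfer the momenta $k_l-k_j$. In the spin-rotated frame, with $\hbar^2/2m=1$, the grand-canonical energy density is

$$\mathcal E=\sum_j|(\nabla-ik_j)\phi_j|^2+\beta\sum_{j\ne l}B_{jl}\bar\phi_j\phi_l+\frac12\sum_{j,l}g_{jl}|\phi_j|^2|\phi_l|^2-\sum_j\mu_j|\phi_j|^2. \tag{1}$$

Here $\beta$ is the Raman coupling, $B$ is Hermitian, and the $\mu_j$ include the detunings. Equation (1) is translation invariant, so any modulation of the density $\rho=\sum_j|\phi_j|^2$ is spontaneous.

The stripes of the case $M=2$ were predicted variationally [2,3]. Li et al. observed them at an expected contrast of about 8% [1]. Later work developed their perturbation theory [4], measured their coherence [5] and probed their excitations at higher contrast [6]. Couplings with momenta on a polygon or a tetrahedron were proposed in refs 7 and 8, and a three-state version has been realized [9]. Lattice states have been predicted for spin-2 condensates with Rashba coupling [10], and two-dimensional supersolids have been seen in dipolar gases [11].

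The closest earlier work is that of Hou, Hu, Sun and Zhang [12]. They predicted five-fold quasicrystals and other planar supersolids in a five-component Raman-coupled condensate, and the pentagonal geometry below is theirs.

Trial states and finite simulations cannot exclude a larger unit cell, an array of defects or a disordered state. Lewin and Nam proved that translation symmetry breaks in a nonlocal Gross-Pitaevskii model, but left periodicity open [13]. Quasipatterns are known to solve the Swift-Hohenberg equation [14], but that result does not identify them as ground states. Recent crystallization preprints treat other, planar models [15,16].

We compare against all *homogeneous ensembles*, meaning translation-invariant probability distributions of fields for which $|\nabla\phi|^2+|\phi|^4$ has finite mean. They include randomly shifted periodic and quasiperiodic states of every kind, as well as disordered states with vortices.

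We say that the ground state is a **rigid supersolid** with wavevectors $\omega_1,\dots,\omega_M$ if there is an analytic function $\Psi$ of $M$ angles such that the fields

$$\phi^c(x)=\Psi(\vartheta_1,\dots,\vartheta_M),\qquad \vartheta_j=\omega_j\cdot x+c_j,$$

have three properties.

1. A homogeneous ensemble minimizes the mean of $\mathcal E$ if and only if it consists of the fields $\phi^c$.
2. Any change of $\phi^c$ in a bounded region, however large, strictly raises the energy.
3. If an ensemble has mean phase gradients $\omega_j+h_j$, and no amplitude falls below half its mean ground-state value, its excess energy density is at least a positive constant times $\sum_j|h_j|^2$.

In property 3, equal $h_j$ describe superflow through the lattice, and unequal $h_j$ describe strain. For Theorem 1, the amplitudes and phases are those of the dressed states defined in Methods. Minimizers at fixed chemical potential also minimize the energy at their own mean density.

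For the main result, take $M=d+1$ and place the $k_j$ at the vertices of a regular triangle or tetrahedron centred at the origin. Let $E_r=|k_j-k_l|^2$ be the recoil energy of one transition. Set $g_{jj}=g$, and for $j\ne l$ set $B_{jl}=-1$ and $g_{jl}=g'$, with $0\le g'<g$. Let every $\mu_j$ lie $\mu>0$ above the bottom of the single-particle band.

Parameterize the coupling by

$$\frac{\beta}{E_r}=\frac{z(1+z)}{(1+dz)(1+dz^2)},\qquad \lambda=\frac{1-z^2}{1+dz^2},\qquad S=\frac{2z+(d-1)z^2}{1+dz^2}. \tag{2}$$

As $z$ increases from $0$ to $1/d$, $\beta$ increases from $0$ to $E_r/2d$.

**Theorem 1.** *(a) Let $0<\beta<E_r/2d$, and suppose that*

$$(g-g')\,[1-4z^2-(d-2)z^4]>g'z^2[2+(d-1)z]^2. \tag{3}$$

*For all sufficiently small $\mu$, the ground state is a rigid supersolid with $\omega_j=\lambda'k_j$, where $\lambda'=\lambda+O(\mu/E_r)$. Its lattice is exactly triangular for $d=2$ and body-centred cubic for $d=3$. Its density, relative to the mean $\bar\rho$, is*

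$$\frac{\rho}{\bar\rho}=1-S+\frac SM\Big|\sum_je^{i\vartheta_j}\Big|^2+O(\mu/E_r). \tag{4}$$

*(b) For $\beta>E_r/2d$, the ground state is uniform for every $\mu>0$.*

The orbital pseudospins of ref. 1 have small $g'$. For $g'=0$, condition (3) holds throughout $0<\beta<E_r/2d$, so the threshold is sharp. In three dimensions this remains true up to $g'=11g/27$. As a check, putting $d=1$ in (2) and (3) gives the known dilute stripe boundary $(2\beta/E_r)^2=2(g-g')/(3g-g')$ [2,3].

By (4), $\rho_{\max}/\rho_{\min}$ tends to $[(1+dz)/(1-z)]^2$ in the dilute limit. As $\beta$ then approaches the threshold, the contrast $(\rho_{\max}-\rho_{\min})/(\rho_{\max}+\rho_{\min})$ tends to $15/17$ for $d=2$ and to $4/5$ for $d=3$.

The second result holds at any density and allows more general order. Call the wavevectors *Diophantine* if, for some $\kappa>0$ and integer $\tau\ge0$,

$$\Big|\sum_j\nu_j\omega_j\Big|\ge\kappa|\nu|^{-\tau}\quad\text{for all nonzero }\nu\in\mathbb Z^M\text{ with }\sum_j\nu_j=0, \tag{5}$$

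where $|\nu|=\sum_j|\nu_j|$.

**Theorem 2.** *Let $G=(g_{jl})$ be positive definite, and let the solution of $\sum_lg_{jl}n_l=\mu_j$ have all $n_j>0$. For all sufficiently small $\beta>0$, properties 1–3 hold in each of the following cases.*

*(a) $M=d+1$ and the $k_j$ are affinely independent. Then $\omega_j=k_j+O(\beta)$.*

*(b) Any Diophantine $\omega_j$ are prescribed, and $k_j=\omega_j+O(\beta)$ are suitably chosen.*

*(c) $d=2$, $M\ge5$ is prime, and the $k_j$ form a regular polygon centred at the origin. The $\mu_j$ are equal, and $B_{jl}$ and $g_{jl}$ are real functions of $|k_j-k_l|$. Then $\omega_j=\lambda'k_j$ with $\lambda'=1+O(\beta)$.*

*If all $\mu_j$ equal $\mu$, then*

$$\rho=\sum_jn_j-4\beta\sum_{j<l}\frac{\sqrt{n_jn_l}\;\mathrm{Re}\,[B_{jl}e^{i(\vartheta_l-\vartheta_j)}]}{|k_j-k_l|^2+2\mu}+O(\beta^2). \tag{6}$$

When the couplings connect all the pseudospins, the Bragg vectors in (6) generate all the differences $\omega_j-\omega_l$. Case (b) therefore gives a rigid supersolid with any prescribed Bravais lattice. With seven components it gives one whose Bragg vectors are those of an icosahedral quasicrystal. Case (c) gives exact $M$-fold symmetry without any adjustment of the momenta. These quasicrystals have strictly lower energy density than every periodic state.

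In summary, Raman coupling yields exact supersolid ground states that break every continuous translation in two and three dimensions. The $M$ constants $c_j$ comprise one superfluid phase, $d$ displacements and $M-d-1$ phason coordinates. As for stripes, the lasers fix the orientation of the pattern, while its position is spontaneous. The results are theoretical and concern the zero-temperature mean-field energy. We have not evaluated how small $\mu$ in Theorem 1 or $\beta$ in Theorem 2 must be. Doing so, and designing beams that couple all pairs of pseudospins equally, are the next steps towards an experiment.

## Methods

**General statement** Both theorems follow from a result on the energy density

$$L=Q(\nabla\chi-iq\chi)+\gamma V(\chi)+\varepsilon W(\chi),\qquad 0<\varepsilon\le\gamma\le1. \tag{7}$$

Here $Q$ is a positive definite Hermitian form in the $M$ vectors $\nabla\chi_j-iq_j\chi_j$. The functions $V$ and $W$ are real polynomials of degree at most four, with the following properties.

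- $V$ depends only on the moduli $|\chi_j|$. In these variables it has a unique, nondegenerate minimum $V=0$, at $|\chi_j|=s_j>0$.
- $W$ is invariant under a common phase and has zero average over the $M$ phases.
- $V$ and $V+W$ exceed $|\chi|^2$ for large $|\chi|$.

**Proposition.** *Fix $Q$, $V$ and $W$. For small $\varepsilon$, uniformly in $\gamma$, properties 1–3 hold for (7), with $\Psi_j=s_je^{i\vartheta_j}+O(\varepsilon)$, in each of three cases.*

*(A) The $q_j$ are fixed and affinely independent, and $\omega=q+O(\varepsilon)$ is suitably chosen.*

*(B) The $\omega_j$ are fixed and Diophantine, and $q=\omega+O(\varepsilon)$ is suitably chosen.*

*(C) The $q_j$ are Diophantine and form a centred regular simplex or polygon spanning $\mathbb R^d$. Its symmetry group, acting on space and permuting components, preserves $L$. Then $\omega$ is a scalar multiple $1+O(\varepsilon)$ of $q$.*

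The proof first constructs a stationary state by a Kolmogorov-Arnold-Moser iteration. Expanding the correction along the tangent vectors of the approximate solution is an idea of Moser and of Salamon and Zehnder [17,18]. Minimality then follows by subtracting a divergence from $L$, which is the classical method of null Lagrangians [19]. We give both arguments in full.

**Notation** Coefficient functions on the torus are invariant under a common shift of the angles, so their Fourier modes have $\sum_j\nu_j=0$. Write $\langle\cdot\rangle$ for the torus mean, $\partial_j=\partial/\partial\vartheta_j$, $D_a=\sum_j\omega_{ja}\partial_j$ and $D^2=D_aD_a$. Indices $a,b$ are spatial, and contracted indices are summed.

The norm $|f|_t=\sum_\nu e^{t|\nu|}|\hat f(\nu)|$ is submultiplicative. Derivatives map $|\cdot|_t$ to $|\cdot|_{t-\Delta}$ at the cost of a power of $1/\Delta$. By (5), so does $D^{-2}$ on functions of zero mean. Every vector field $A$ of zero mean satisfies

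$$A_a=D_b\Gamma_{ab}[A]+D_aD^{-2}D_bA_b,\qquad \Gamma_{ab}[A]=D^{-2}(D_bA_a-D_aA_b). \tag{8}$$

In polar coordinates $\chi_j=r_je^{i\theta_j}$, the argument of $Q$ has components

$$f_j=e^{i\theta_j}[\nabla r_j+ir_j(\nabla\theta_j-q_j)].$$

We seek $(r,\theta)=Z(\vartheta)=(r(\vartheta),\vartheta+u(\vartheta))$. Evaluate $L$ and its derivatives at $(Z,DZ)$, and set

$$\pi_a=\frac{\partial L}{\partial(\nabla_aZ)},\qquad F=L_Z-D_a\pi_a,\qquad P_{aj}=\pi_a\cdot\partial_jZ.$$

If $F=0$, then $Z(\omega\cdot x+c)$ is stationary for every $c$. For any $Z$, the chain rule gives

$$D_aP_{aj}=\partial_j[L(Z,DZ)]-F\cdot\partial_jZ. \tag{9}$$

In particular, $\langle F\cdot\partial_jZ\rangle=0$.

**Construction of the stationary state** Measure corrections and errors by

$$\|(\sigma,v)\|_t=\sqrt\gamma\,|\langle\sigma\rangle|+|\langle v\rangle|+\sum_{\nu\ne0}|\nu|^{\tau+2}e^{t|\nu|}\big(|\hat\sigma(\nu)|+|\hat v(\nu)|\big),$$

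$$R_t=|F|_t+\gamma^{-1/2}|\langle F_r\rangle|,$$

where $F_r$ is the radial part of $F$.

**Lemma.** *Let $\omega$ satisfy (5), and put $\eta=\varepsilon+|\omega-q|$. If $\eta\le c_0\sqrt\gamma$, then $F=0$ has a solution with $\|(r-s,u)\|_{t_0/2}\le C\eta$. It is continuous in $(\omega,q)$ and inherits the permutation symmetries of the data. The positive constants $c_0,t_0,C$ depend only on $Q,V,W,\kappa,\tau$ and a bound on $|\omega|$.*

*Proof.* Consider an approximation with $t\le t_0$ and

$$\eta':=\eta+\|(r-s,u)\|_t\le c_1\sqrt\gamma, \tag{10}$$

where $t_0$ and $c_1$ are small constants.

*Step 1: the second variation.* Write a variation as $\delta Z=v_j\partial_jZ+\sigma$, with $\sigma$ radial. Then

$$(\delta Z,D\delta Z)=v_j\partial_j(Z,DZ)+T,\qquad T=(\sigma,\ D\sigma+Dv_j\,\partial_jZ).$$

The Hessian $L''$ maps $\partial_j(Z,DZ)$ to $\partial_j(L_Z,\pi)$. For a second variation marked by tildes, integration by parts therefore gives

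$$\begin{aligned}\langle\delta\tilde Z\cdot F'\delta Z\rangle={}&\big\langle L''[T,\tilde T]-D_av_j\,\partial_j\pi_a\cdot\tilde\sigma-D_a\tilde v_j\,\partial_j\pi_a\cdot\sigma+\Omega_{alj}\tilde v_lD_av_j\big\rangle\\&+\big\langle v_j\,\partial_jF\cdot\delta\tilde Z+\tilde v_j\,\partial_jF\cdot\sigma\big\rangle,\end{aligned} \tag{11}$$

where $\Omega_{alj}=\partial_lP_{aj}-\partial_jP_{al}$.

Apply (8) to $\Omega$. Since $\Gamma_{ab}D_aD_bv=0$ by antisymmetry,

$$\langle\Omega_{alj}\tilde v_lD_av_j\rangle=-\langle\Gamma_{ab}[\Omega]_{lj}D_b\tilde v_lD_av_j\rangle+\langle(D_aD^{-2}D_b\Omega_{blj})\,\tilde v_lD_av_j\rangle. \tag{12}$$

By (9), $D_b\Omega_{blj}=\partial_j(F\cdot\partial_lZ)-\partial_l(F\cdot\partial_jZ)$. Thus the last term of (12) and the second line of (11) are linear in $F$. We call them the error terms.

*Step 2: the remaining form.* Put $y=(\sqrt\gamma\sigma,D\sigma,Dv)$. We claim that the other terms add up to $\langle\tilde y\cdot(A_0+A_1)y\rangle$, with $|A_1|_t\le C\eta'/\sqrt\gamma$ and

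$$y\cdot A_0y=2Q\big(e^{i\vartheta}(D\sigma+isDv)\big)+\gamma\,\sigma\cdot V''(s)\sigma.$$

Products in the argument of $Q$ are componentwise.

To see this, note that $f$ and $\pi$ are $O(\eta')$, together with $\tau+1$ derivatives. Hence $\partial\pi$, $\Gamma[\Omega]$ and the mixed derivatives of $L$ in $r$ and $\nabla Z$ are all $O(\eta')$. The terms containing them have at most one undifferentiated factor $\sigma$ or $\tilde\sigma$, so they contribute $O(\eta'/\sqrt\gamma)$ to $A_1$. The gradient block of $L''$ gives the first term of $A_0$ to the same accuracy.

The radial block is

$$L_{rr}=\gamma V''(s)+\varepsilon W_{rr}(s,\vartheta)+O(\sqrt\gamma\,\eta').$$

Its middle term has zero mean, so

$$\varepsilon\langle W_{rr}\sigma\tilde\sigma\rangle=-\varepsilon\langle(D_aD^{-2}W_{rr})\,D_a(\sigma\tilde\sigma)\rangle.$$

This contributes $O(\varepsilon/\sqrt\gamma)$ to $A_1$, and the claim follows.

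*Step 3: the linear equation.* Let $\Pi$ be the $L^2$ projection onto the closure of the vectors $y$ of the above form. It acts separately on each Fourier mode.

The matrix $A_0$ is a fixed, positive definite trigonometric polynomial, so $\Pi A_0\Pi\ge c\Pi$. The weight $e^{t|\nu|}$ commutes with $\Pi$, and conjugation by it changes $A_0$ by $O(t)$ in operator norm. Multiplication by $A_1$ has norm at most $C|A_1|_t$ on the weighted $L^2$ space. For small $t_0$ and $c_1$, the operator $\Pi(A_0+A_1)\Pi$ therefore has a uniformly bounded inverse on the range of $\Pi$ in that space.

Since $\langle F\cdot\partial Z\rangle=0$, we can write $\langle F\cdot\delta\tilde Z\rangle=\langle y_F\cdot\tilde y\rangle$, with

$$y_F=\big(\gamma^{-1/2}\langle F_r\rangle,\ -DD^{-2}(F_r-\langle F_r\rangle),\ -DD^{-2}(F\cdot\partial Z)\big).$$

Solve $\Pi(A_0+A_1)y=-\Pi y_F$ in the range of $\Pi$. Recover $\langle\sigma\rangle$ from the first entry of $y$, and the nonzero modes of $\sigma$ and $v$ from the other entries using (5). Set $\langle v\rangle=0$. For a fixed exponent $N$, this gives

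$$H:=\|\delta Z\|_{t-\Delta}\le C\Delta^{-N}R_t. \tag{13}$$

*Step 4: the new error.* Now $F+F'\delta Z$ consists only of the error terms. In them, $\tilde v$ depends only on the angular part of $\delta\tilde Z$. Up to powers of $1/\Delta$, their radial part is therefore $O(HR_t)$ and their angular part is $O(HR_t/\sqrt\gamma)$.

For the Taylor remainder, note that $\delta r=O(H/\sqrt\gamma)$, while $\delta\theta$ and $D\delta Z$ are $O(H)$. Under (10), every third derivative of $L$ is $O(1)$. It is $O(\sqrt\gamma)$ if two of the derivatives are in $r$, and $O(\gamma)$ if all three are. The remainder is thus $O(H^2)$ in $L_r$, and $O(H^2/\sqrt\gamma)$ in $L_\theta$ and $\pi$.

Provided that $Z+\delta Z$ also satisfies (10) at the reduced width, we obtain, after increasing $N$,

$$R^{\rm new}_{t-2\Delta}\le C\Delta^{-N}R_t^2/\sqrt\gamma. \tag{14}$$

*Step 5: convergence.* Start from $r=s$, $u=0$. There $F=O(\eta)$ and $\langle F_r\rangle=O(\eta^2)$, so $R\le C\eta$.

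Use the widths $t_n=t_0(1+2^{-n})/2$, and let $x_n$ be the value of $R_{t_n}/\sqrt\gamma$ at step $n$. By (14), $x_{n+1}\le C_*^{n+1}x_n^2$ for a large constant $C_*$. Hence

$$C_*^{n+2}x_n\le(C_*^2x_0)^{2^n}.$$

For small $c_0$, the corrections (13) sum to $O(\eta)$. This maintains (10) by induction and proves convergence.

Each step respects the symmetries of the data. Each is also continuous in $(\omega,q)$, because $\Pi$ is strongly continuous and the inverses are uniformly bounded. Both properties pass to the uniform limit. ∎

**Selection of the wavevectors** We next arrange that $J_{aj}:=\langle P_{aj}\rangle$ vanishes. Let $\bar r=\langle r\rangle$, and let $\pi^\theta$ be the angular part of $\pi$. The Lemma gives $J=\langle\pi^\theta\rangle+O(\eta^2)$.

Since $f$ is linear in $(Dr,D\theta-q)$,

$$\pi_a\cdot(D_ar,\ \omega_a-q_a+D_au)=2Q(f).$$

Average this identity, integrate by parts and use $F=0$:

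$$J\cdot(\omega-q)=2\langle Q(f)\rangle+\langle L_Z\cdot(r-\bar r,u)\rangle+O(\eta^3).$$

Jensen's inequality gives $\langle Q(f)\rangle\ge c|\omega-q|^2$. Also, $L_Z=(\gamma V'(r),0)+O(\varepsilon+\eta^2)$, and $\langle V'(r)\cdot(r-\bar r)\rangle\ge0$ because $V$ is convex near $s$. Therefore

$$J\cdot(\omega-q)\ge c|\omega-q|^2-C\varepsilon\eta-C\eta^3.$$

Fix $K$ large, and then take $\varepsilon$ small. The Lemma applies on the ball $|\omega-q|\le K\varepsilon$, because $\varepsilon/\sqrt\gamma\le\sqrt\varepsilon$. On the boundary of this ball, $J\cdot(\omega-q)>0$.

In case (A) we vary $\omega$, and (5) holds uniformly with $\tau=0$. In case (B) we vary $q$. In both cases, Brouwer's theorem gives a zero of $J$.

In case (C) we vary $\omega$ along the line through $q$, which preserves (5). The symmetries that fix vertex $j$ force $J_j$ to be parallel to $q_j$, and the remaining symmetries make the proportionality constants equal. The intermediate value theorem then gives $J=0$.

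From now on $J=0$ and $\eta=O(\varepsilon)$. The equation $\langle F_r\rangle=0$ gives $\gamma V'(\bar r)=O(\varepsilon^2)$. Hence $r-s$ and $u$ are $O(\varepsilon)$, with all their derivatives.

**Global minimality** Write points $\xi\in\mathbb C^M$ as $\xi_j=(s_j+\sigma_j)e^{i\vartheta_j}$, so that $|\sigma|$ is the distance from the torus $|\xi_j|=s_j$. Let $\zeta(\sigma)$ be a smooth cutoff that equals one near zero and is supported in $|\sigma|<\min_js_j/2$. Define

$$\Phi(\xi)=\xi+\zeta(\sigma)\big[(r(\vartheta)+\sigma)e^{i(\vartheta+u(\vartheta))}-\xi\big].$$

This map differs from the identity by $O(\varepsilon)$ in every derivative, so it is a diffeomorphism of $\mathbb C^M$. Put $\Psi(\vartheta)=\Phi(se^{i\vartheta})$.

Every field, including one with vortices, can be written as $\chi=\Phi(\xi)$. Set $w=\nabla\xi-i\omega\xi$. We shall find a constant $e_*$ and a vector field $Y(\xi,\nabla\xi)$ such that

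$$L-e_*-\operatorname{div}Y\ \ge\ c\big(|w|^2+\gamma|\sigma|^2\big), \tag{15}$$

with both sides zero when $w=0$ and $\sigma=0$.

*Step 1: removing the phase dependence of the potential.* Expanding in $w$ gives the exact expression

$$L=L_0(\xi)+L_1(\xi)\cdot w+Q(\Phi'(\xi)w).$$

On bounded sets, $L_0-\gamma V$ and $L_1$ are $O(\varepsilon)$ with all their derivatives. For large $|\xi|$, $L_1=O(\varepsilon|\xi|)$. Let $\bar L_0$ be the average of $L_0$ over the phases. Since $W$ has zero average, $\bar L_0=\gamma[V+O(\varepsilon)]$ in $C^2$ on bounded sets.

Choose $\ell>2|s|+1$ such that $V$ and $V+W$ exceed $|\xi|^2$ for $|\xi|\ge\ell$. Let $\zeta_\ell(|\xi|)\in[0,1]$ be a smooth, compactly supported cutoff that equals one for $|\xi|\le\ell$. Define

$$X_a=\zeta_\ell\,D_aD^{-2}(L_0-\bar L_0).$$

Here $D$ acts through the phase rotations of $\mathbb C^M$. The Fourier components of a smooth function under these rotations are smooth and decay rapidly. So $X$ is smooth even where some $\xi_j=0$, and it is $O(\varepsilon)$ with all its derivatives.

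The chain rule gives $\operatorname{div}X=\zeta_\ell(L_0-\bar L_0)+X'\cdot w$. The part of $L-\operatorname{div}X$ that does not contain $w$ is therefore

$$\tilde L_0=\zeta_\ell\bar L_0+(1-\zeta_\ell)L_0.$$

*Step 2: using stationarity.* Near the torus,

$$L-\operatorname{div}X=\bar L_0(s+\sigma)+\alpha_a(\vartheta)\cdot\nabla_a\sigma+\tilde P_a(\vartheta)\cdot(\nabla_a\vartheta-\omega_a)+\cdots.$$

The omitted terms are of second order in $(\sigma,w)$. The coefficients $\alpha$ and $\tilde P_{aj}=P_{aj}-\partial_jX_a$ are $O(\varepsilon)$, and $\langle\tilde P\rangle=J=0$.

A divergence does not change the Euler-Lagrange equations. These hold for $\sigma=0$, $\vartheta=\omega\cdot x+c$ and every $c$, so

$$D_a\alpha_a=\bar L_0'(s),\qquad D_a\tilde P_a=0.$$

Averaging the first equation gives $\bar L_0'(s)=0$, and hence $D_a\alpha_a=0$.

Set $e_*=\bar L_0(s)=O(\gamma\varepsilon)$. Then

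$$\tilde L_0-e_*\ge c\gamma|\sigma|^2\quad\text{on }\mathbb C^M. \tag{16}$$

Near the torus this follows from $\bar L_0'(s)=0$ and $V''(s)>0$. Elsewhere in $|\xi|\le\ell$, it follows from $V>0$ and compactness. For $|\xi|\ge\ell$, both $L_0$ and $\bar L_0$ are at least $\gamma|\xi|^2$, because $\gamma V+\varepsilon W=(\gamma-\varepsilon)V+\varepsilon(V+W)$.

*Step 3: removing the linear terms.* Define

$$Y_a=X_a+\zeta\,\sigma\cdot\alpha_a+\zeta\,\Gamma_{ba}[\tilde P]\cdot(\nabla_b\vartheta-\omega_b).$$

Because $D_a\alpha_a=0$, the divergence of the second term is

$$\alpha_a\cdot\nabla_a(\zeta\sigma)+\zeta\,(\sigma\cdot\partial_j\alpha_a)(\nabla_a\vartheta_j-\omega_{ja}).$$

In the divergence of the third term, the second derivatives of $\vartheta$ cancel by antisymmetry. By (8), $D_a\Gamma_{ba}[\tilde P]=\tilde P_b$, so this divergence is

$$\zeta\,\tilde P_b\cdot(\nabla_b\vartheta-\omega_b)+O(\varepsilon|w|^2).$$

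In $L-\operatorname{div}Y$, the coefficient of the term linear in $w$ therefore vanishes on the torus. It is $O(\varepsilon)$ in $C^1$ on bounded sets and $O(\varepsilon|\xi|)$ at infinity, so it is at most $C\varepsilon|\sigma|$ everywhere. Together with (16), this gives

$$L-e_*-\operatorname{div}Y\ge c\gamma|\sigma|^2-C\varepsilon|\sigma||w|+(c-C\varepsilon)|w|^2.$$

Since $\varepsilon\le\sqrt\varepsilon\sqrt\gamma$, inequality (15) follows for small $\varepsilon$.

*Step 4: properties 1–3.* The field $Y$ is affine in $\nabla\xi$, and its divergence is at most quadratic in $\nabla\xi$. All coefficients are smooth and compactly supported in $\xi$. The divergence identity therefore extends by approximation to all locally $H^1$ fields.

In a homogeneous ensemble, $\operatorname{div}Y$ has zero mean. By (15), the mean energy is at least $e_*$. Equality holds exactly when $w=0$ and $\sigma=0$, that is, when $\chi=\Psi(\omega\cdot x+c)$. Uniformly distributed $c$ gives such an ensemble. This proves property 1.

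For a change in a bounded region, the difference of the divergences integrates to zero. This proves property 2.

Under the hypothesis of property 3, $|\xi_j|\ge s_j/4$ and $\arg(\xi_j/\chi_j)$ is small. Thus $\xi_j$ and $\chi_j$ have the same mean phase gradient. Since $|w_j|\ge|\xi_j||\nabla\vartheta_j-\omega_j|$, Jensen's inequality in (15) gives property 3. This proves the Proposition. ∎

**Proof of Theorem 1** Let $\mathbf 1=(1,\dots,1)^T$. Up to a constant, the single-particle Hamiltonian is

$$h(p)=\operatorname{diag}(|p-k_i|^2)-\beta\mathbf 1\mathbf 1^T,$$

and $k_j\cdot k_l=\frac12E_r(\delta_{jl}-1/M)$. For $0<z\le1/d$, set

$$U=\frac{(1-z)I+z\mathbf 1\mathbf 1^T}{\sqrt{1+dz^2}},\qquad q_j=\lambda k_j.$$

The columns $U_j$ are the dressed states. They are linearly independent unit vectors with mutual overlap $S$.

For $i\ne j$ we have $|q_j-k_i|^2-|q_j-k_j|^2=\lambda E_r$. The first equation of (2) is equivalent to $\lambda E_r=\beta(1+dz)(1-z)/z$, and hence to

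$$h(q_j)U_j=E_0U_j,\qquad E_0=(1-\lambda)^2|k_1|^2-\beta(1+dz).$$

The sum $\sum_iU_{ij}U_{il}k_i$ equals $q_j$ for $l=j$, and $\frac12(\lambda+S-1)(k_j+k_l)$ otherwise. These sums and the overlaps determine the linear and quadratic terms of $U_j^T(h(p)-E_0)U_l$. Its zero at $p=q_j$ determines the constant. The diagonal entries are $|p-q_j|^2$, and the others are

$$S(p-q_j)\cdot(p-q_l)+(1-S)(1-\lambda)(k_j+k_l)\cdot(p-q_j). \tag{17}$$

For vectors $f_j\in\mathbb C^d$, form the $d\times d$ matrix $\Lambda=\sqrt{2/E_r}\sum_jf_jk_j^T$, with entrywise conjugate $\bar\Lambda$. Define

$$Q(f)=(1-S)\sum_j|f_j|^2+S\Big|\sum_jf_j\Big|^2+\frac{(1-S)(1-\lambda)}{\lambda}\big[\operatorname{tr}(\bar\Lambda\Lambda)-|\operatorname{tr}\Lambda|^2\big].$$

Substitute $f_j=i(p-q_j)\chi_j$. The coefficient of $\bar\chi_j\chi_l$ in the square bracket is

$$\frac2{E_r}\Big\{[k_l\cdot(p-q_j)][k_j\cdot(p-q_l)]-[k_j\cdot(p-q_j)][k_l\cdot(p-q_l)]\Big\}.$$

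This is zero for $l=j$ and $\lambda(k_j+k_l)\cdot(p-q_j)$ otherwise. Comparison with (17) shows that $Q(\nabla\chi-iq\chi)$ has the symbol $U^T(h-E_0)U$.

Two such quadratic densities with the same symbol differ by a combination of $\nabla_a(\bar\chi_j\chi_l)$ and $\nabla_a\bar\chi_j\nabla_b\chi_l-\nabla_b\bar\chi_j\nabla_a\chi_l$. These are divergences, and they do not affect properties 1–3.

As a quadratic form in $\Lambda$, the square bracket has eigenvalue $1$ on symmetric traceless matrices, $-1$ on antisymmetric matrices, and $1-d$ on the identity. Also, $\sum_{a,b}|\Lambda_{ab}|^2\le\sum_j|f_j|^2$. It follows that

$$Q(f)\ge(1-S)\Big[1-(d-1)\frac{1-\lambda}{\lambda}\Big]|f|^2=(1-S)\frac{1-d^2z^2}{1-z^2}|f|^2. \tag{18}$$

Thus $E_0$ is the bottom of the band, and $Q$ is positive definite for all $\beta<E_r/2d$.

Take $E_r$ as the unit of energy, and put $\phi=\sqrt\mu\,U\chi$. Up to a divergence and a constant, $\mathcal E/\mu$ has the form (7) with $\gamma=\varepsilon=\mu$. Here $V$ is the phase average of the potential, and $W$ is the remainder. Averaging gives

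$$V=\frac12\sum_{j,l}\tilde g_{jl}|\chi_j|^2|\chi_l|^2-\sum_j|\chi_j|^2+\text{const},$$

with

$$\tilde g_{jj}=g'+(g-g')\frac{1+dz^4}{(1+dz^2)^2},\qquad \tilde g_{jl}=g'(1+S^2)+(g-g')\frac{4z^2+2(d-1)z^4}{(1+dz^2)^2}\quad(l\ne j).$$

Condition (3) says exactly that $\tilde g_{jj}>\tilde g_{jl}$. The matrix $\tilde g$ is then positive definite, and $V$ has a unique nondegenerate minimum with equal positive $s_j$. Both $V$ and $V+W$ grow quartically, because $U$ is invertible. Case (C) of the Proposition applies and gives (4).

The differences $\omega_j-\omega_l$ generate a triangular reciprocal lattice for $d=2$ and a face-centred cubic one for $d=3$. By (4), each of them occurs in $\rho$. This proves (a).

For (b), let $\beta_c=E_r/2d$ and $E(\beta)=|k_1|^2-\beta M$, the energy of the spinor $\mathbf 1$ at $p=0$. At $z=1/d$ we have $\lambda=1-1/d$ and

$$E_0=-(2d+1)|k_1|^2/d^2=E(\beta_c).$$

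For $\beta>\beta_c$,

$$h_\beta-E(\beta)=[h_{\beta_c}-E(\beta_c)]+(\beta-\beta_c)(MI-\mathbf 1\mathbf 1^T).$$

The first term has nonnegative mean energy by (18), and the second is a nonnegative matrix. A constant field with equal components makes both vanish. With the appropriate modulus it also minimizes the potential energy, since $g>g'$.

Every minimizer must therefore make the second term vanish, so $\phi=\psi\mathbf 1$. Its single-particle energy density above the band bottom is $M|\nabla\psi|^2$, so $\psi$ is constant. ∎

**Proof of Theorem 2** Up to a constant, (1) is (7) with $\chi=\phi$, $q=k$, $Q(f)=|f|^2$, $\gamma=1$, $\varepsilon=\beta$ and

$$V=\frac12\sum_{j,l}g_{jl}(|\phi_j|^2-n_j)(|\phi_l|^2-n_l),\qquad W=\sum_{j\ne l}B_{jl}\bar\phi_j\phi_l.$$

Cases (a) and (b) are cases (A) and (B) of the Proposition.

For (c), it remains to check (5). When $M$ is prime, the only integer relations among the $M$th roots of unity have equal coefficients. Hence $\sum_j\nu_je^{2\pi ij/M}$ is a nonzero algebraic integer for every $\nu$ in (5). The product of its $M-1$ conjugates has modulus at least one, and each has modulus at most $|\nu|$. This gives (5) with $\tau=M-2$.

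For the icosahedral example, let $\varphi$ be the golden ratio. Take the seven wavevectors $0$, $(0,\pm1,\varphi)$, $(\pm1,\varphi,0)$ and $(\varphi,0,\pm1)$. A nontrivial integer combination of the last six has a nonzero coordinate $m+m'\varphi$, with integers $m,m'=O(|\nu|)$. Its product with $m-m'/\varphi$ is a nonzero integer. This gives (5) with $\tau=1$.

Finally, the radial equation for each $j$ is

$$-D^2r_j+r_j|D\theta_j-k_j|^2+r_j\sum_lg_{jl}(r_l^2-n_l)+\beta\sum_{l\ne j}r_l\,\mathrm{Re}[B_{jl}e^{i(\theta_l-\theta_j)}]=0.$$

Multiply by $s_j=\sqrt{n_j}$ and sum over $j$. Use $Gn=\mu\mathbf 1$, together with the bounds $O(\beta)$ on $r-s$, $u$ and $\omega-k$. The result, in the norm $|\cdot|_0$, is

$$(-D^2+2\mu)\,s\cdot(r-s)=-2\beta\sum_{j<l}s_js_l\,\mathrm{Re}[B_{jl}e^{i(\vartheta_l-\vartheta_j)}]+O(\beta^2).$$

Here $\mu>0$, because $\mu\sum_jn_j=n\cdot Gn$. The operator on the left thus has an inverse of norm at most $1/2\mu$. Since $\rho=\sum_jn_j+2s\cdot(r-s)+O(\beta^2)$, equation (6) follows. ∎
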